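\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rf}{\mathrm{ref}}

\begin{document}

\title[Modular completions from scattering diagrams]{Modular completions of D4-D2-D0 series and their unrefined limits from Gaussian averages of scattering diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

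\begin{abstract}
We study the indefinite theta series which appear in the predicted modular completions of generating series of rank zero Donaldson--Thomas invariants. We express their kernels as Gaussian averages of a scattering diagram with values in a free Lie algebra, and we compute this diagram by a closed formula indexed by unrooted trees. As a consequence, we prove that the refined completion of Alexandrov--Manschot--Pioline has an unrefined limit, equal to the completion of Alexandrov--Pioline, for any number of constituents with arbitrary ample charges. Along the way we prove the conjectures of Alexandrov--Pioline on the refined kernels and the conjecture of Alexandrov--Bendriss on degenerate charges, with a closed formula for its coefficients. We also prove that all of these theta series converge absolutely.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

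The rank zero Donaldson--Thomas invariants of a Calabi--Yau threefold, which count D4-D2-D0 bound states, are organized into generating series $h_{p,\mu}(\tau)$ indexed by an ample class $p$ and a residue class $\mu$. S-duality predicts that these series are mock modular forms of higher depth. Alexandrov--Pioline \cite{AP} made the prediction precise by writing down the expected modular completion,
\begin{equation}\label{eqn:completion}
\widehat{h}_{p,\mu}=\sum_{n\geq 1}\ \sum_{p_1+\cdots+p_n=p}\ \sum_{\mu_1,\dots,\mu_n}\Theta(\tau)\prod_{i=1}^n h_{p_i,\mu_i}(\tau).
\end{equation}
Each coefficient $\Theta$ is an indefinite theta series. Its kernel is a sum over trees of derivatives of the generalized error functions of \cite{ABMP,Naz}.

Alexandrov--Manschot--Pioline \cite{AMP} introduced a refinement of \eqref{eqn:completion} which depends on a parameter $y$. Its coefficients $\Theta^{\rf}$ are much simpler. For this reason, explicit solutions have been sought by first solving the refined problem and then letting $y\rightarrow 1$, both in Vafa--Witten theory \cite{A20} and for compact threefolds \cite{AB2}; see \cite{A25} for a survey. Each refined series $h^{\rf}_{p,\mu}$ has a simple pole at $y=1$. The procedure therefore requires $\Theta^{\rf}$ to vanish there to order $n-1$, with leading coefficient $\Theta$.

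This property has so far depended on two groups of conjectures. First, the refined kernels of \cite{AP} involve constants $b_m$ which are meant to make the limit $y \rightarrow 1$ regular. On the basis of their first few values, it was conjectured in \cite[\S 5]{AP} that these are the Taylor coefficients of $\tanh$, and that the limit is then a specific sum over marked trees \cite[Conjecture 3]{AP}. Second, Alexandrov--Bendriss \cite{AB} observed that the unrefined kernel acquires extra terms when certain Dirac products vanish. These terms involve values of generalized error functions which are in general irrational. They conjectured that the values can be replaced by rational numbers depending only on a tree \cite[Conjecture 1]{AB}, proposed a recursion for these numbers and verified the conjecture for $n\leq 5$. In this paper we prove all of these statements for all $n$.

\subsection*{Main results}

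We first fix some notation. Let $X_1,\dots,X_n$ be non-commuting variables, and give $X_i$ the degree $c_i\in\R$, where $\sum_i c_i=0$. There is a unique factorization
\[
\exp(X_1+\cdots+X_n)=g_-\,g_0\,g_+
\]
into exponentials of Lie series of negative, zero and positive degree. As $c$ varies, the factors $g_0$ form a consistent scattering diagram \cite{KS,GHKK,Bri}. Let $K^c$ be the multilinear part of $\log g_0$. A word in the $X_i$ pairs with an oriented tree $T$ on $\{1,\dots,n\}$ to give a sign, which records the parity of the number of edges pointing backwards in the word.

\begin{theorem*}[See Theorems \ref{thm:tree_formula} and \ref{thm:AP}]
For every $c$, generic or not, and every oriented tree $T$, we have
\[
\langle K^c,T\rangle=\sum_{J\subset E(T)}S_{T_J}(c)\,a_{T\setminus J}.
\]
Here $S_{T_J}$ is a regularized product of signs over the edges in $J$ and $a_{T \setminus J}$ is the rational number which \cite{AP} attaches to the forest $T \setminus J$. Consequently, the $\tanh$ conjecture and Conjecture 3 of \cite{AP} hold.
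\end{theorem*}

When $T$ is a path, the right hand side is the refined kernel of \cite{AP}. Summed over all $T$ against products of Dirac pairings, it is the unrefined kernel. Thus the two kernels are evaluations of a single Lie polynomial.

Because the formula holds for non-generic $c$, it also controls degenerate charges.

\begin{theorem*}[See Theorem \ref{thm:AB}]
Conjecture 1 of \cite{AB} holds for all $n$, with the coefficients proposed there. These are given by
\[
e_T=\sum_{k\geq 1}\frac{(-1)^{k-1}}{k}\sum_{f}\ \prod_{(i\rightarrow j)\in E(T)}\sgn\big(f(j)-f(i)\big),
\]
where $f$ runs over the surjections from the vertices of $T$ to $\{1,\dots,k\}$.
\end{theorem*}

Next, we identify the kernel of $\Theta^{\rf}$ with a Gaussian average, around the attractor point, of the scattering diagram whose initial walls are the $X_i$. The Lie property of this diagram gives the order of vanishing at $y=1$, and a bound on its support gives convergence.

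\begin{theorem*}[See Theorems \ref{thm:kernel_limit} and \ref{thm:main}]
For any $n$ and any ample classes $p_1,\dots,p_n$, not necessarily collinear, the series $\Theta$ and $\Theta^{\rf}$ converge absolutely, and
\[
\lim_{y\rightarrow 1}\,(y-y^{-1})^{1-n}\,\Theta^{\rf}=\Theta .
\]
Hence the unrefined limit of the completion of \cite{AMP} is the completion of \cite{AP,AB}.
\end{theorem*}

These results concern the universal coefficients in \eqref{eqn:completion}. We make no claim about the modularity of the Donaldson--Thomas series themselves.

Several ingredients have precedents. Joyce proved that wall-crossing coefficients are Lie polynomials \cite{Joy}, and Joyce--Song expanded their classical limits over unrooted trees \cite{JS}. Formulae for Donaldson--Thomas invariants in terms of attractor invariants were proved by Mozgovoy \cite{Moz}, whose operadic treatment of Schr\"oder trees we adopt, and by Arg\"uz--Bousseau \cite{ArB}. Pioline--Raj \cite{PR} obtained the generalized error functions of \cite{AMP} from Gaussian integrals in supersymmetric quantum mechanics. Our convergence proof adapts the use of attractor flows by Manschot \cite{Man} and in \cite{AP}. A different conjecture, on the simplification of the kernels for collinear charges, was proved in corrected form by Alexandrov--Chattopadhyaya \cite{AC}.

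\section{Modular completions and their kernels}\label{sec:background}

We recall the definitions of \cite{AP,AMP,AB} in coordinates adapted to scattering diagrams. Throughout, $\sgn(0)=0$, the variable $\tau$ lies in the upper half plane and $\tau_2=\operatorname{Im}\tau$.

\subsection{Charges and kernels}

\subsubsection{Charges}

Fix a real vector space $V$ of dimension $r$, a symmetric trilinear form $(xyz)$ on $V$ and a convex cone $\mathcal{K}\subset V$ such that
\begin{enumerate}
\item $(t_1t_2t_3)>0$ for all $t_1,t_2,t_3\in\mathcal{K}$, and
\item the bilinear form $(p\,\cdot\,\cdot)$ has signature $(1,r-1)$ for all $p\in\mathcal{K}$.
\end{enumerate}
The intersection form and the ample cone of a smooth projective threefold satisfy these conditions by the Hodge index theorem.

A \emph{family} is a non-empty finite set $A$ together with a charge $(p_i,q_i)\in\mathcal{K}\times V^*$ for each $i\in A$. We write $n=|A|$. The Dirac products are $\gamma_{ij}=q_i(p_j)-q_j(p_i)$. For non-empty $B\subset A$, set $(p_B,q_B)=\sum_{i\in B}(p_i,q_i)$. Non-empty subsets of $A$ are families. So are set partitions $P$ of $A$, a block $B\in P$ having charge $(p_B,q_B)$.

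For $c\in\R^A$, write $c(B)=\sum_{i\in B}c_i$ and $c_P=(c(B))_{B\in P}$. Let $H_A\subset\R^A$ be the hyperplane $c(A)=0$. The \emph{attractor point} $c_A^*\in H_A$ has $i$th coordinate $\sum_{j\in A}\gamma_{ij}$. Antisymmetry gives
\begin{equation}\label{eqn:attractor}
c^*_A(B)=\sum_{i\in B}\ \sum_{j\in A\setminus B}\gamma_{ij},\qquad (c^*_A)_P=c^*_P.
\end{equation}

\subsubsection{Composition of kernels}

Let $U_A$ be the vector space with a basis of words $X_\sigma=X_{\sigma_1}\cdots X_{\sigma_n}$ indexed by the total orders $\sigma$ of $A$. The coefficients of $x\in U_A$ are denoted by $x_\sigma$. Let $\g_A\subset U_A$ be the subspace of Lie polynomials.

\begin{definition}
A \emph{scalar kernel} (resp. \emph{word kernel}) $F$ assigns to each family $A$ a number $F_A$ (resp. an element $F_A\in U_A$), compatibly with relabeling, such that $F_{\{i\}}=1$ (resp. $F_{\{i\}}=X_i$). A word kernel is a \emph{Lie kernel} if $F_A\in\g_A$ for all $A$. The composition of kernels is
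\[
(F\circ F')_A=\sum_{P}F_P[F'],
\]
where $P$ runs over the partitions of $A$. For scalar kernels, $F_P[F']=F_P\prod_{B\in P}F'_B$. For word kernels, $F_P[F']$ is obtained from $F_P$ by substituting $F'_B$ for each letter $X_B$.
\end{definition}

Composition is associative, and inverses are constructed by induction on $n$. Hence scalar kernels, word kernels and Lie kernels each form a group. We also allow the left factor $F=F^c$ to depend on $c\in H_A$. In this case $F_P$ is evaluated at $c_P$, and associativity continues to hold.

\subsection{Trees and signs}\label{sec:trees}

All graphs are oriented. An edge $\ell$ runs from $\ell_-$ to $\ell_+$. Let $T$ be a tree with vertex set $A$ and let $J\subset E(T)$. Denote by $T\setminus J$ the forest obtained by deleting the edges in $J$, and by $T_J$ the tree obtained by contracting the edges not in $J$. We use the same notation for forests. The vertices of $T_J$ form a partition of $A$. Let $A_\ell\subset A$ be the component of $T\setminus\{\ell\}$ which contains $\ell_-$. Given an order $\sigma$, let $T_\sigma$ be the path $\sigma_1\rightarrow\cdots\rightarrow\sigma_n$.

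\begin{definition}\label{def:coefficients}
Let $u_i$, $i\in A$, be independent and uniformly distributed in $[0,1]$. For a forest $F$ and a tree $T$ on $A$, set
\begin{align*}
a_F&=\Ex\prod_{\ell\in E(F)}\sgn(u_{\ell_+}-u_{\ell_-}),\\
e_T&=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\sum_{f:A\twoheadrightarrow\{1,\dots,k\}}\ \prod_{\ell\in E(T)}\sgn\big(f(\ell_+)-f(\ell_-)\big).
\end{align*}
For $c\in H_A$, let $Z=\{\ell\in E(T)\mid c(A_\ell)=0\}$ and set
\[
s_T(c)=\prod_{\ell\in E(T)}\sgn c(A_\ell),\qquad S_T(c)=e_{T_Z}\prod_{\ell\notin Z}\sgn c(A_\ell).
\]
\end{definition}

Both $a_T$ and $e_T$ equal $1$ when $T$ is a point. In particular, $S_T=s_T$ almost everywhere. All four quantities change sign when an edge is reversed.

The number $a_F$ is multiplicative over the components of $F$. Conditioning on the vertex $i$ at which $u_i$ is smallest gives
\begin{equation}\label{eqn:a_recursion}
a_T=\frac1n\sum_{i\in A}(-1)^{\#\{\ell\,\mid\,\ell_+=i\}}\,a_{T-i},
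\end{equation}
where $T-i$ is the forest obtained by removing $i$. This is the recursion by which $a_T$ is defined in \cite{AP,AB}. Let $b_m$ be the value of $a_T$ on the directed path with $m$ vertices. By \eqref{eqn:a_recursion}, the series $b(x)=\sum_{m \geq 1} b_mx^m$ satisfies $b'=1-b^2$. Hence $b(x)=\tanh x$.

Given an antisymmetric array $d=(d_{ij})_{i,j\in A}$ of commuting symbols, write
\[
d_T=\prod_{\ell\in E(T)}d_{\ell_-\ell_+},\qquad d(\sigma)=\sum_{k<l}d_{\sigma_k\sigma_l},\qquad d_{BB'}=\sum_{i\in B,\,j\in B'}d_{ij}.
\]
The last formula defines an array on each partition of $A$. A sum $\sum_T$ runs over the trees on a given vertex set, with one orientation chosen for each. Our summands will not depend on this choice.

\subsection{Generalized error functions and theta series}

\subsubsection{Gaussian smoothing}\label{sec:smoothing}

Set $w_{ij}=(p_Ap_ip_j)>0$. Each $\eta\in H_A$ can be written as $\eta_i=\sum_jw_{ij}(\lambda_i-\lambda_j)$ for a unique $\lambda\in H_A$. Define a Euclidean norm on $H_A$ by
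\begin{equation}\label{eqn:norm}
|\eta|^2=\sum_{\{i,j\}\subset A}w_{ij}(\lambda_i-\lambda_j)^2 .
\end{equation}
Consider the random vector $\eta\in H_A$ with density proportional to $\exp(-2\pi\tau_2|\eta|^2)$. Equivalently, $\eta$ is the centered Gaussian vector in $H_A$ with $\Ex(\eta_i\eta_j)=-w_{ij}/4\pi\tau_2$ for $i\neq j$. For a bounded measurable function $f$ on $H_A$, set
\[
\widetilde f(c)=\Ex f(c+\eta).
\]
This extends to an entire function on $H_A\otimes\C$. The functions $\widetilde s_T$ are the generalized error functions.

Let $\theta_{ij}\in H_A$ have $i$th coordinate $w_{ij}$, $j$th coordinate $-w_{ij}$ and all other coordinates zero. Let $\nabla_{ij}$ be the derivative along $\theta_{ij}$, and define commuting constant coefficient operators
\[
D_{ij}=\gamma_{ij}+\frac{1}{4\pi\tau_2}\nabla_{ij}.
\]

\begin{lemma}\label{lem:compatible}
Let $P$ be a partition of $A$.
\begin{enumerate}
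\item Smoothing commutes with pullback along the map $H_A\rightarrow H_P$, $c\mapsto c_P$.
\item This map sends $\theta_{ij}$ to zero if $i,j$ lie in the same block. For distinct $B,B'\in P$, it sends $\sum_{i\in B,j\in B'}\theta_{ij}$ to the vector $\theta_{BB'}$ of the family $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights of the family $P$ are $(p_Ap_Bp_{B'})=\sum_{i\in B,j\in B'}w_{ij}$. This gives the second statement. It also shows that $\eta_P$ has the covariance of the Gaussian vector of $P$, which gives the first.
\end{proof}

\subsubsection{The unrefined and refined kernels}

\begin{definition}[\cite{AP,AB}]\label{def:unrefined}
Define scalar kernels by
\[
\mathscr{E}_A=2^{1-n}\sum_T(D_T\widetilde s_T)(c_A^*),\qquad \mathscr{E}^{(0)}=\lim_{\tau_2\rightarrow\infty}\mathscr{E},\qquad R=\mathscr{E}\circ(\mathscr{E}^{(0)})^{-1}.
\]
\end{definition}

The $k$th derivatives of $\widetilde s_T$ are $O(\tau_2^{k/2})$, while they occur with a factor $\tau_2^{-k}$. Hence the limit exists and
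\begin{equation}\label{eqn:E0}
\mathscr{E}^{(0)}_A=2^{1-n}\sum_T\gamma_T\lim_{\tau_2\rightarrow\infty}\widetilde s_T(c_A^*).
\end{equation}
The limit of $\widetilde s_T(c_A^*)$ contains the factor $\Ex\prod_{\ell\in Z}\sgn\eta(A_\ell)$, where $Z$ is the set of edges with $c_A^*(A_\ell)=0$. Conjecture 1 of \cite{AB} asserts that, in the sum \eqref{eqn:E0}, this factor can be replaced by a rational number which depends only on $T_Z$.

\begin{definition}[\cite{AMP}]\label{def:refined}
For $\beta\in\C$, define word kernels by
\[
\mathbf{E}^\beta_A=2^{1-n}\sum_\sigma\widetilde s_{T_\sigma}\big(c^*_A+\beta\theta(\sigma)\big)X_\sigma,\qquad \mathbf{S}^c_A=2^{1-n}\sum_\sigma S_{T_\sigma}(c)X_\sigma .
\]
Let $\mathbf{S}^*_A$ be the value of $\mathbf{S}^c_A$ at $c=c^*_A$ and set $\mathbf{R}^\beta=\mathbf{E}^\beta\circ(\mathbf{S}^*)^{-1}$. The \emph{refined kernel} is
\[
R^{\rf}_A(\hbar,\beta)=\sum_\sigma(\mathbf{R}^\beta_A)_\sigma\,\exp\big(\hbar\gamma(\sigma)\big).
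\]
\end{definition}

In terms of the elliptic variable $z$, one has $\hbar=2\pi\ii z$, $y=\exp(\hbar)$ and $\beta=\ii(z-\bar z)/2\tau_2$. We treat $z$ and $\bar z$ as independent. The \emph{unrefined limit} $y\rightarrow1$ is the limit $z\rightarrow0$ at $\bar z=0$, that is,
\begin{equation}\label{eqn:limit}
\hbar\rightarrow0,\qquad \beta=\hbar/4\pi\tau_2 .
\end{equation}

Finally, let $I=\{1,\dots,n\}$ and fix $p_1,\dots,p_n \in \mathcal{K}$. Let $\mathcal{Q}$ be a translate of a discrete subgroup of $(V^*)^n$ on which $q_I$ is constant and the $\gamma_{ij}$ are integers. In \eqref{eqn:completion}, the set $\mathcal{Q}$ is determined by the residue classes. For non-empty $B\subset I$, define $x_B\in V$ by $q_B=(p_Bx_B\,\cdot)$ and write $x_i$ for $x_{\{i\}}$. Set
\[
N_B=\sum_{i\in B}\big(p_i(x_i-x_B)^2\big)=\sum_{i\in B}(p_ix_i^2)-(p_Bx_B^2).
\]
The coefficient in \eqref{eqn:completion} is
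\[
\Theta(\tau)=\frac1{n!}\sum_{(q_i)\in\mathcal{Q}}(-1)^{\sum_{i<j}\gamma_{ij}}\,R_I\,\exp(-\pi\ii\tau N_I).
\]
The series $\Theta^{\rf}(\tau,\hbar,\beta)$ is defined by the same formula with $R_I^{\rf}$ in place of $R_I$.

\begin{remark}
We compare with the notation of \cite[\S\S2--3]{AB}. With $\boldsymbol{v}_{ij}$ as defined there, put $\boldsymbol{u}_i=\sum_j\boldsymbol{v}_{ij}$. Then $\boldsymbol{v}_{ij}\cdot\boldsymbol{u}_k=w_{ij}(\delta_{ik}-\delta_{jk})$, and the vector attached to an edge $\ell$ is $\sum_{i\in A_\ell}\boldsymbol{u}_i$. In the coordinates $c_i=\boldsymbol{u}_i\cdot\boldsymbol{x}/\sqrt{2\tau_2}$, the function $\Phi^E_T(\boldsymbol{x})$ becomes $\widetilde s_T(c)$ and the operator $\mathcal{D}(\boldsymbol{v}_{ij},\boldsymbol{y})$ becomes $\sqrt{2\tau_2}\,D_{ij}$. Thus $\mathscr{E}_I=2^{1-n}n!\,\mathscr{E}_n$ and $N_I=-Q_n$.

The inverse of a kernel is an alternating sum over Schr\"oder trees. Expanding $(\mathscr{E}-\mathscr{E}^{(0)})\circ(\mathscr{E}^{(0)})^{-1}$ in this way gives the formula of \cite[\S3]{AB}, which is shown there to agree with that of \cite{AP}. The refined case is analogous. In \cite{AMP}, both $\mathbf{E}^\beta$ and $\mathbf{S}^*$ are composed on the right with the kernel $\mathbf{b}$ of Section \ref{sec:classical}. This does not change $\mathbf{R}^\beta$.
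\end{remark}

\section{A tree formula for the universal scattering diagram}\label{sec:tree_formula}

In this section we compute the scattering diagram of $\exp(\sum_iX_i)$ by pairing it with trees. No charges are involved until Section \ref{sec:classical}.

\subsection{Scattering diagrams from factorizations}

For a finite set $I$, let $U(I)=\C\oplus\bigoplus_{\emptyset\neq A\subset I}U_A$ be the quotient of the free algebra on the $X_i$, $i \in I$, by the words with a repeated letter. It contains the nilpotent Lie algebra $\g=\bigoplus_A\g_A$. We write $x_A$ for the component of $x\in U(I)$ in $U_A$.

A vector $c\in\R^I$ splits $\g$ into subalgebras $\g_-$, $\g_0$ and $\g_+$ according to the sign of $c(A)$. By induction on word length, each $g\in\exp(\g)$ has a unique factorization $g=g_-g_0g_+$ with $g_\bullet\in\exp(\g_\bullet)$; see \cite{KS,GHKK,Bri}. For $h\in\g$, set
\[
\pi^c(h)=\log\big(\exp(h)_0\big),\qquad K^c_A=\pi^c\Big(\sum_iX_i\Big)_A .
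\]
The component $\pi^c(h)_A$ vanishes unless $c(A)=0$. Setting the letters outside $A$ to zero shows that it depends only on $c|_A$ and on the $h_B$ with $B\subset A$. In particular, for $c\in H_A$ the elements $K_A^c$ form a Lie kernel $K^c$.

\begin{lemma}\label{lem:factorization}
Let $h\in\g$ and $c\in\R^I$.
\begin{enumerate}
\item We have $\pi^c(h)_A=\sum_PK^{c_P}_P[h]$, where $P$ runs over the partitions of $A$.
\item We have $\pi^{c'}(h)=\pi^{c'}(\pi^c(h))$ for all $c'$ sufficiently close to $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be the set of non-empty subsets of $I$, and give the letter $X_B$ the degree $c(B)$. The assignment $X_B\mapsto h_B$ defines a homomorphism $U(\mathcal{P})\rightarrow U(I)$ which preserves Lie elements and degrees. It therefore takes the factorization of $\exp(\sum_BX_B)$ to that of $\exp(h)$. It kills every word in which two letters are overlapping subsets. This proves the first statement.

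For the second, take $c'$ so close to $c$ that $c'(B)$ has the sign of $c(B)$ whenever $c(B)\neq0$. Let $\exp(h)=g_-g_0g_+$ be the factorization for $c$ and let $g_0=g'_-g'_0g'_+$ be the factorization for $c'$. Then $(g_-g'_-)\,g'_0\,(g'_+g_+)$ is the factorization of $\exp(h)$ for $c'$.
\end{proof}

\subsection{Pairing words with graphs}

We use an antisymmetrized form of the pairing between graphs and Lie polynomials studied in \cite{Sin}. For an order $\sigma$ and an edge $\ell$, set $\varepsilon_\sigma(\ell)=1$ if $\ell_-$ precedes $\ell_+$ and $\varepsilon_\sigma(\ell)=-1$ otherwise. For a graph $F$ with vertex set $A$ and $x\in U(I)$, define
\[
\langle x,F\rangle=\sum_\sigma(x_A)_\sigma\prod_{\ell\in E(F)}\varepsilon_\sigma(\ell).
\]
For example, $\langle\exp(\sum_iX_i),F\rangle=a_F$ when $F$ is a forest. If $A=B\sqcup B'$, $x\in U_B$ and $x'\in U_{B'}$, then
\begin{equation}\label{eqn:product}
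\langle xx',F\rangle=(-1)^{\#\{\text{edges from $B'$ to $B$}\}}\,\langle x,F|_B\rangle\,\langle x',F|_{B'}\rangle .
\end{equation}

\begin{lemma}\label{lem:pairing}
Let $x\in\g_A$ and $g\in\exp(\g)$.
\begin{enumerate}
\item If $F$ is a disconnected graph on $A$, then $\langle x,F\rangle=0$.
\item For each order $\sigma$ of $A$, we have $\langle x,T_\sigma\rangle=2^{n-1}x_\sigma$.
\item If $F$ is a forest, then $\langle g,F\rangle$ is the product of $\langle g,T'\rangle$ over the components $T'$ of $F$.
\item If $T$ is a tree, then $\langle\log g,T\rangle=\sum_{J\subset E(T)}e_{T_J}\langle g,T\setminus J\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $n \geq 2$. We may assume that $x=[x',x'']$ with $x'\in\g_B$ and $x''\in\g_{B'}$. If $F|_B$ or $F|_{B'}$ is disconnected, apply \eqref{eqn:product} and the induction hypothesis. Otherwise no edge joins $B$ to $B'$, and the two terms of the commutator cancel.

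For (2), observe that $\prod_{\ell\in E(T_\sigma)}(1+\varepsilon_\rho(\ell))$ equals $2^{n-1}$ if $\rho=\sigma$ and vanishes otherwise. Hence $2^{n-1}x_\sigma=\sum_J\langle x,T_\sigma\setminus J\rangle$. By (1), only $J=\emptyset$ contributes.

For (3), write $g=\exp(h)$. Then $g_A$ is the sum, over partitions $P$ of $A$, of the average of $h_{B_1}\cdots h_{B_k}$ over all orders of the blocks. By (1) and \eqref{eqn:product}, a partition contributes to $\langle g,F\rangle$ only if $F$ is connected on each block. Such partitions are the sets of components of the forests $F\setminus J$, $J\subset E(F)$. Therefore
\[
\langle g,F\rangle=\sum_{J\subset E(F)}a_{F_J}\prod_{T'\text{ component of }F\setminus J}\langle h,T'\rangle .
\]
The right hand side is multiplicative over the components of $F$.

For (4), expand $\log g=\sum_k\frac{(-1)^{k-1}}{k}(g-1)^k$. The component of $(g-1)^k$ in $U_A$ is the sum of the products $g_{f^{-1}(1)}\cdots g_{f^{-1}(k)}$ over surjections $f:A\rightarrow\{1,\dots,k\}$. Let $J$ be the set of edges on which $f$ is not constant. By \eqref{eqn:product} and (3), the pairing of this product with $T$ is
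\[
\langle g,T\setminus J\rangle\prod_{\ell\in J}\sgn\big(f(\ell_+)-f(\ell_-)\big).
\]
The surjections with a given $J$ are those surjections on the vertices of $T_J$ which separate the endpoints of every edge. These are exactly the surjections which contribute to $e_{T_J}$.
\end{proof}

Taking $g=\exp(\sum_iX_i)$ in Lemma \ref{lem:pairing}(4) gives
\begin{equation}\label{eqn:e_recursion}
\sum_{J\subset E(T)}e_{T_J}\,a_{T\setminus J}=0,\qquad n\geq2 .
\end{equation}
This is the recursion for $e_T$ proposed in \cite[\S2.1]{AB}. For directed paths, it says that the generating series of the $e_T$ is the compositional inverse of $\tanh$. So a directed path with $m$ vertices has $e_T=1/m$ if $m$ is odd and $e_T=0$ if $m$ is even. This is the regularization used in \cite{AMP}.

\subsection{The middle factor}

The next result extracts $g_0$ from $g$ without computing $g_\pm$.

\begin{prop}\label{prop:middle}
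Let $g\in\exp(\g)$, let $T$ be a tree on $A$ and suppose that $c(A)=0$. Then
\[
\langle g_0,T\rangle=\sum_{J\subset E(T)}\langle g,T\setminus J\rangle\prod_{\ell\in J}\sgn c(A_\ell).
\]
\end{prop}

\begin{proof}
The right hand side is $\Psi(g_A)$, where $\Psi:U_A\rightarrow\C$ is the linear form
\[
\Psi(X_\sigma)=\prod_{\ell\in E(T)}\big(\sgn c(A_\ell)+\varepsilon_\sigma(\ell)\big).
\]
Reversing an edge only changes the sign of $\Psi$. Let $x\in\g_B$ and $x'\in U_{A\setminus B}$. We claim that
\begin{equation}\label{eqn:claim}
\Psi(xx')=0\ \text{ if } c(B)<0,\qquad \Psi(x'x)=0\ \text{ if } c(B)>0 .
\end{equation}

In either case, the value of $\Psi$ is a product of three factors. They come from the edges inside $B$, the edges inside $A\setminus B$ and the edges between the two sets. The first factor is a linear combination of pairings of $x$ with spanning subgraphs of $T|_B$. By Lemma \ref{lem:pairing}(1), it vanishes if $T|_B$ is disconnected.

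Suppose then that $T|_B$ is connected, and orient the edges $\ell_1,\dots,\ell_k$ between $B$ and $A\setminus B$ away from $B$. Since $T$ is a tree, the sets $A\setminus A_{\ell_j}$ partition $A\setminus B$. As $c(A)=0$, this gives $\sum_jc(A_{\ell_j})=c(B)$. If $c(B)<0$, then some $\ell_j$ has $\sgn c(A_{\ell_j})=-1$, whereas $\varepsilon_\sigma(\ell_j)=1$ for all words occurring in $xx'$. If $c(B)>0$, then some $\ell_j$ has $\sgn c(A_{\ell_j})=1$, whereas $\varepsilon_\sigma(\ell_j)=-1$ for all words occurring in $x'x$. In both cases the third factor vanishes. This proves \eqref{eqn:claim}.

We have
\[
g-g_0=(g_--1)g_0g_++g_0(g_+-1)\in\g_-U(I)+U(I)\g_+ ,
\]
so $\Psi(g_A)=\Psi((g_0)_A)$. By Lemma \ref{lem:pairing}(3), the pairing $\langle g_0,T\setminus J\rangle$ vanishes unless $c$ sums to zero on each component of $T\setminus J$. In that case $c(A_\ell)=0$ for all $\ell\in J$. Hence only $J=\emptyset$ contributes to $\Psi((g_0)_A)$, and it contributes $\langle g_0,T\rangle$.
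\end{proof}

\begin{theorem}\label{thm:tree_formula}
For each $c\in H_A$ and each tree $T$ on $A$, we have
\[
\langle K^c_A,T\rangle=\sum_{J\subset E(T)}S_{T_J}(c)\,a_{T\setminus J},
\]
where $S_{T_J}$ is evaluated on the sums of $c$ over the components of $T\setminus J$.
\end{theorem}

\begin{proof}
Let $g=\exp(\sum_iX_i)$. Lemma \ref{lem:pairing}(4) gives
\[
\langle K_A^c,T\rangle=\sum_{Z\subset E(T)}e_{T_Z}\langle g_0,T\setminus Z\rangle.
\]
A subset $Z$ contributes only if $c$ sums to zero on each component of $T\setminus Z$ or, equivalently, if $c(A_\ell)=0$ for all $\ell\in Z$. For such $Z$, apply Lemma \ref{lem:pairing}(3) and then Proposition \ref{prop:middle} to each component $T'$. For an edge $\ell$ of $T'$, the number $c(A_\ell)$ is the same whether it is computed in $T'$ or in $T$, because the two sets differ by a union of other components. We obtain
\[
\langle K^c_A,T\rangle=\sum_{Z\subset J\subset E(T)}e_{T_Z}\,a_{T\setminus J}\prod_{\ell\in Z}\delta_{c(A_\ell),0}\prod_{\ell\in J\setminus Z}\sgn c(A_\ell).
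\]
For fixed $J$, only $Z=\{\ell\in J\mid c(A_\ell)=0\}$ can contribute. Its contribution is $S_{T_J}(c)\,a_{T\setminus J}$.
\end{proof}

\subsection{Classical limits}\label{sec:classical}

For $x\in U_A$ and an antisymmetric array $d$ of commuting variables, set
\[
\ev_d(x)=\sum_\sigma x_\sigma\exp\big(d(\sigma)\big),\qquad \cl_d(x)=2^{1-n}\sum_T\langle x,T\rangle\,d_T .
\]
Let $P$ be a partition of $A$, let $x\in U_P$ and let $h_B\in U_B$ for $B\in P$. Splitting $d(\sigma)$ into pairs within a block and pairs between blocks gives
\begin{equation}\label{eqn:ev_multiplicative}
\ev_d(x[h])=\ev_d(x)\prod_{B\in P}\ev_d(h_B).
\end{equation}

\begin{lemma}[cf. \cite{JS}]\label{lem:classical}
If $x\in\g_A$, then $\ev_d(x)=2^{n-1}\cl_d(x)$ modulo terms of degree at least $n$ in $d$. Moreover, equation \eqref{eqn:ev_multiplicative} holds with $\cl_d$ in place of $\ev_d$ when $x$ and the $h_B$ are Lie polynomials.
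\end{lemma}

\begin{proof}
Orient the complete graph on $A$. Taking products over its edges, we have
\[
\exp\big(d(\sigma)\big)=\prod_\ell\cosh(d_{\ell_-\ell_+})\ \prod_\ell\big(1+\varepsilon_\sigma(\ell)\tanh(d_{\ell_-\ell_+})\big).
\]
Expanding the second product writes $\ev_d(x)$ as a sum over spanning subgraphs $F$. The term of $F$ is a multiple of $\langle x,F\rangle$ and has order $|E(F)|$ in $d$. By Lemma \ref{lem:pairing}(1), only connected graphs contribute. These have at least $n-1$ edges, with equality exactly for trees. This proves the first statement. The second follows by comparing the terms of degree $n-1$ in \eqref{eqn:ev_multiplicative}.
\end{proof}

In particular, $\cl_\gamma$ is a homomorphism from the group of Lie kernels to the group of scalar kernels. Define
\[
\mathbf{b}_A=2^{1-n}b_n\sum_\sigma X_\sigma,\qquad \mathcal{V}_A(d)=2^{1-n}\sum_Ta_Td_T,\qquad \mathscr{S}^c_A=2^{1-n}\sum_TS_T(c)\gamma_T ,
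\]
and write $\mathcal{V}$ for the scalar kernel $\mathcal{V}(\gamma)$.

Apply Theorem \ref{thm:tree_formula} to $T=T_\sigma$. A subset $J$ then cuts $\sigma$ into consecutive blocks, and $a_{T\setminus J}$ is the product of the $b_m$ over their lengths. By Lemma \ref{lem:pairing}(2), we obtain
\begin{equation}\label{eqn:K_Sb}
K^c=\mathbf{S}^c\circ\mathbf{b}.
\end{equation}

Next, sum Theorem \ref{thm:tree_formula} against $d_T$ over all trees. To give a pair $(T,J)$ is to give a partition $P$, a tree on each block, a tree $T'$ on $P$ and, for each edge $B\rightarrow B'$ of $T'$, a pair $(i,j)\in B\times B'$. Summing over these pairs produces $d_{BB'}$, so that
\begin{equation}\label{eqn:cl_K}
\cl_d(K^c_A)=\sum_P\Big(\prod_{B\in P}\mathcal{V}_B(d)\Big)\,2^{1-|P|}\sum_{T'\text{ on }P}d_{T'}\,S_{T'}(c_P).
\end{equation}
In particular, $\cl_\gamma(K^c)=\mathscr{S}^c\circ\mathcal{V}$. Together with Lemma \ref{lem:classical} for $d=\hbar\gamma$, this proves the following result.

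\begin{theorem}\label{thm:AP}
Let $b_m$ be the Taylor coefficients of $\tanh$. For every $c\in H_A$, the element $(\mathbf{S}^c\circ\mathbf{b})_A$ is a Lie polynomial, and
\[
\lim_{y\rightarrow1}\,(y-y^{-1})^{1-n}\sum_\sigma\big((\mathbf{S}^c\circ\mathbf{b})_A\big)_\sigma\,y^{\gamma(\sigma)}=(\mathscr{S}^c\circ\mathcal{V})_A .
\]
\end{theorem}

For generic $c$, the coefficient of $X_1\cdots X_n$ in $\mathbf{S}^c\circ\mathbf{b}$ is
\[
2^{1-n}\sum_{n_1+\cdots+n_m=n}b_{n_1}\cdots b_{n_m}\prod_{k=1}^{m-1}\sgn(c_1+\cdots+c_{n_1+\cdots+n_k}),
\]
which is the function $F_n^{(\rf)}$ of \cite{AP}. The symmetry $u_i\mapsto1-u_i$ shows that $\mathcal{V}_B=0$ for even $|B|$, so $\mathscr{S}^c\circ\mathcal{V}$ is the sum over marked trees which defines $g_n^{(0)}$ in \cite{AP}. Up to a prefactor common to both sides, Theorem \ref{thm:AP} is therefore \cite[Conjecture 3]{AP}. It includes the assertion that the coefficients of $\tanh$ make the refined kernel regular at $y=1$.

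\section{Modular completions from Gaussian averages}\label{sec:main}

\subsection{Degenerate charges}

We first evaluate the limit \eqref{eqn:E0}. The following lemma expresses the known fact that attractor invariants do not depend on how the attractor point is perturbed; cf. \cite{MP}.

\begin{lemma}\label{lem:no_jump}
The function $c\mapsto\cl_\gamma(K^c_A)$ is constant on a neighborhood of $c^*_A$ in $H_A$.
\end{lemma}

\begin{proof}
Let $h=\pi^{c_A^*}(\sum_{i \in A}X_i)$. For $c$ near $c_A^*$, Lemma \ref{lem:factorization} gives $K_A^c=\sum_PK_P^{c_P}[h]$. The partition with one block contributes $h_A$, which does not depend on $c$.

Any other partition $P$ contributes only if $c_A^*(B)=0$ for all $B\in P$. The element $K^{c_P}_P$ is then a linear combination of brackets $[x',x'']$ with $x'\in\g_{P'}$, $x''\in\g_{P''}$ and $P=P'\sqcup P''$. By \eqref{eqn:attractor},
\[
\ev_{\hbar\gamma}([x',x''])=2\sinh\Big(\hbar\sum_{B\in P'}c^*_A(B)\Big)\ev_{\hbar\gamma}(x')\ev_{\hbar\gamma}(x'')=0 .
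\]
Lemma \ref{lem:classical} now gives $\cl_\gamma(K^{c_P}_P)=0$, and hence $\cl_\gamma(K^{c_P}_P[h])=0$.
\end{proof}

\begin{theorem}\label{thm:AB}
For every family $A$, we have
\[
\mathscr{E}^{(0)}_A=2^{1-n}\sum_T\gamma_T\,S_T(c^*_A).
\]
That is, \cite[Conjecture 1]{AB} holds with the rational numbers $e_T$ of Definition \ref{def:coefficients}, which are the solution of the recursion \eqref{eqn:e_recursion}.
\end{theorem}

\begin{proof}
We have $\mathscr{S}^c=\cl_\gamma(K^c)\circ\mathcal{V}^{-1}$ and $(c_A^*)_P=c_P^*$. Applying Lemma \ref{lem:no_jump} to each partition $P$ shows that $\mathscr{S}^c_A$ is constant for $c$ near $c_A^*$. Since $S_T=s_T$ almost everywhere, equation \eqref{eqn:E0} reads
\[
\mathscr{E}_A^{(0)}=\lim_{\tau_2\rightarrow\infty}\Ex\,\mathscr{S}_A^{c_A^*+\eta}.
\]
The function $\mathscr{S}^c_A$ is bounded and $\eta\rightarrow0$ in probability. The limit is therefore the value of $\mathscr{S}^c_A$ at $c_A^*$.
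\end{proof}

\begin{example}
Let $n=3$ and $\gamma_{12}=\gamma_{23}=\gamma_{31}=k$, so that $c_A^*=0$. Each of the three cyclically oriented paths has $\gamma_T=k^2$ and $e_T=\frac13$. The three numbers $\widetilde s_T(0)$ depend on the $p_i$. Their sum is $1$, because $-\sum_{i<j}\sgn(\eta_i\eta_j)=1$ for generic $\eta\in H_A$.
\end{example}

\subsection{The unrefined limit of the kernel}

Let $K^*$ be the Lie kernel whose value on $A$ is $K_A^c$ at $c=c_A^*$. Equations \eqref{eqn:K_Sb} and \eqref{eqn:cl_K} and Theorem \ref{thm:AB} give
\begin{equation}\label{eqn:K_star}
K^*=\mathbf{S}^*\circ\mathbf{b},\qquad \cl_\gamma(K^*)=\mathscr{E}^{(0)}\circ\mathcal{V}.
\end{equation}
Let $L=(K^*)^{-1}$ and define the Lie kernel
\begin{equation}\label{eqn:G}
G^c=K^c\circ L=\mathbf{S}^c\circ(\mathbf{S}^*)^{-1}.
\end{equation}
By Lemma \ref{lem:factorization}(1), we have $G^c_A=\pi^c(\sum_BL_B)_A$. We use this formula to define $G_A^c$ for all $c\in\R^A$. By construction,
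\begin{equation}\label{eqn:initial}
G_A^{c}=0\quad\text{ if $c=c_A^*$ and $n\geq2$}.
\end{equation}
Thus $G$ is the consistent scattering diagram whose only initial walls are the $X_i$. The element $G_A^c$ depends only on the signs of the numbers $c(B)$ and $c^*_B(B')$ for $B'\subset B\subset A$. Its coefficients are therefore bounded by a constant which depends only on $n$. Write $\widetilde G_A:H_A\otimes\C\rightarrow\g_A$ for the smoothing of $c\mapsto G_A^c$.

\begin{prop}\label{prop:average}
We have
\[
R^{\rf}_A(\hbar,\beta)=\sum_\sigma\exp\big(\hbar\gamma(\sigma)\big)\ \widetilde G_A\big(c_A^*+\beta\theta(\sigma)\big)_\sigma .
\]
\end{prop}

\begin{proof}
The coefficients of $X_\sigma$ in $\mathbf{R}^\beta=\mathbf{E}^\beta\circ(\mathbf{S}^*)^{-1}$ and in $G^c=\mathbf{S}^c\circ(\mathbf{S}^*)^{-1}$ are both sums over the ways of cutting $\sigma$ into consecutive blocks. Fix a cutting. Let $P$ be its set of blocks and let $\rho$ be the induced order of $P$. The two corresponding terms are the same multiple of $\widetilde s_{T_\rho}(c_P^*+\beta\theta(\rho))$ and of $S_{T_\rho}(c_P)$, respectively. By Lemma \ref{lem:compatible}, the smoothing of $S_{T_\rho}(c_P)$ is $\widetilde s_{T_\rho}(c_P)$, and $(c_A^*+\beta\theta(\sigma))_P=c_P^*+\beta\theta(\rho)$.
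\end{proof}

\begin{theorem}\label{thm:kernel_limit}
The entire function $R_A^{\rf}(\hbar,\beta)$ vanishes to order at least $n-1$ at the origin of $\C^2$, and
\[
R^{\rf}_A(\hbar,\hbar/4\pi\tau_2)=(2\hbar)^{n-1}R_A+O(\hbar^n).
\]
\end{theorem}

\begin{proof}
Consider the commuting operators $d_{ij}=\hbar\gamma_{ij}+\beta\nabla_{ij}$. We apply $\ev_d$ and $\cl_d$ to a $\g_A$-valued function by expanding it in a basis of $\g_A$ and letting the resulting operators act on the coefficient functions. By Proposition \ref{prop:average}, the Taylor series of $R_A^{\rf}$ is $(\ev_d\widetilde G_A)(c_A^*)$. Lemma \ref{lem:classical} shows that it has no terms of degree less than $n-1$. On the line \eqref{eqn:limit} we have $d=\hbar D$, so the term of degree $n-1$ is $(2\hbar)^{n-1}(\cl_D\widetilde G_A)(c_A^*)$.

It remains to identify this coefficient. By Lemma \ref{lem:compatible}, the operators $D_{ij}$ act as follows on a function pulled back from $H_P$. If $i,j$ lie in the same block, then $D_{ij}$ is multiplication by $\gamma_{ij}$. For distinct blocks $B,B'$, the sum $\sum_{i\in B,j\in B'}D_{ij}$ acts as the operator $D_{BB'}$ of the family $P$. Smoothing \eqref{eqn:cl_K} and setting $d=D$ therefore gives
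\[
(\cl_D\widetilde K_A)(c_A^*)=(\mathscr{E}\circ\mathcal{V})_A .
\]
Next, Lemma \ref{lem:compatible} gives $\widetilde G_A(c)=\sum_P\widetilde K_P(c_P)[L]$. The same two rules and the multiplicativity in Lemma \ref{lem:classical} yield
\[
(\cl_D\widetilde G_A)(c_A^*)=\sum_P(\cl_D\widetilde K_P)(c_P^*)\prod_{B\in P}\cl_\gamma(L_B)=\big(\mathscr{E}\circ\mathcal{V}\circ\cl_\gamma(L)\big)_A .
\]
By \eqref{eqn:K_star}, we have $\cl_\gamma(L)=\mathcal{V}^{-1}\circ(\mathscr{E}^{(0)})^{-1}$. The right hand side is therefore $R_A$.
\end{proof}

\subsection{Convergence of the theta series}

The quadratic form $N_I$ is indefinite, so Theorem \ref{thm:kernel_limit} cannot be summed over $\mathcal{Q}$ without an estimate. We obtain one by bounding the distance from the attractor point to the support of $G$.

\subsubsection{The support of the scattering diagram}

Fix $p_1,\dots,p_n\in\mathcal{K}$ and a norm on $V$. Let $\Sigma\subset\mathcal{K}$ be the convex hull of the $p_B$, $\emptyset \neq B\subset I$. It is compact. Below, $C$ and $\delta$ denote positive constants which depend only on these choices and may change from line to line.

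A \emph{state} for $A\subset I$ is a triple $(t,\zeta,\lambda)\in\Sigma\times V\times\R^A$ for which the vector
\[
c_i=\big(p_i\,t\,(x_i-\zeta+\lambda_it)\big),\qquad i\in A,
\]
lies in $H_A$. Write $\|\lambda\|=\max_i|\lambda_i|$ and define
\[
M_A=\sum_{i\in A}\lambda_i^2(p_it^2)-\big(p_A(x_A-\zeta)^2\big),\qquad \Delta_A=M_A-N_A .
\]
Since $\sum_{i\in A}(p_i(x_i-x_A)\,\cdot)=0$, we have
\begin{equation}\label{eqn:additive}
\Delta_A=\sum_{i\in A}\Big(\lambda_i^2(p_it^2)-\big(p_i(x_i-\zeta)^2\big)\Big).
\end{equation}

\begin{lemma}\label{lem:hodge}
Every state satisfies $M_A\geq0$ and $|x_A-\zeta|^2\leq C(M_A+\|\lambda\|^2)$.
\end{lemma}

\begin{proof}
Write $x_A-\zeta=-\bar\lambda t+v$ with $\bar\lambda \in \R$ and $(p_A\,t\,v)=0$. The condition $c(A)=0$ says that $\bar\lambda$ is the mean of the $\lambda_i$ with respect to the positive weights $(p_it^2)$. Hence $|\bar\lambda|\leq\|\lambda\|$ and
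\[
M_A=\sum_{i\in A}(\lambda_i-\bar\lambda)^2(p_it^2)-(p_Av^2).
\]
The form $(p_A\,\cdot\,\cdot)$ is negative definite on the orthogonal complement of $t$. Since $\Sigma$ is compact, it follows that $M_A\geq\delta|v|^2$.
\end{proof}

\begin{lemma}\label{lem:flow}
If a state for $A$ has $G_A^c\neq0$, then
\[
\Delta_A\geq0\qquad\text{and}\qquad \max_{i\in A}|x_i-\zeta|^2\leq C\big(\Delta_A+\|\lambda\|^2\big).
\]
\end{lemma}

\begin{proof}
We argue by induction on $|A|$. If $|A|=1$, then $\Delta_A=M_A$ and Lemma \ref{lem:hodge} applies.

Let $|A|\geq2$. We deform the state in two stages. First, follow the path $(t,\,x_A+s(\zeta-x_A),\,s\lambda)$ from $s=1$ to $s=0$. This multiplies $c(A)$ by $s$ and $M_A$ by $s^2$. Second, keep $\zeta=x_A$ and $\lambda=0$, and move $t$ linearly to $p_A$. During this stage $c(A)=0$ and $M_A=0$. We obtain a path of states along which $M_A$, and hence $\Delta_A$, does not increase. At its end, $c_i=(p_ip_A(x_i-x_A))=\sum_{j\in A}\gamma_{ij}$, so $G_A^c=0$ by \eqref{eqn:initial}.

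It follows that $G_A^c$ fails to be locally constant along the path at some state $(t',\zeta',\lambda')$. We mark the quantities attached to this state by primes. For $c\in H_A$ near $c'$, Lemma \ref{lem:factorization} gives
\[
G_A^c=G_A^{c'}+\sum_{|P|\geq2}K_P^{c_P}[G^{c'}].
\]
Hence there is a partition $P$ with at least two blocks such that $G_B^{c'}\neq0$ for all $B\in P$. In particular $c'(B)=0$, so $(t',\zeta',\lambda'|_B)$ is a state for $B$ to which the induction hypothesis applies. By \eqref{eqn:additive},
\[
\Delta_A\geq\Delta'_A=\sum_{B\in P}\Delta'_B\geq0 .
\]

Put $Y=\Delta_A+\|\lambda\|^2$. Since $0 \leq \Delta'_B\leq\Delta_A$ and $\|\lambda'\|\leq\|\lambda\|$, the induction hypothesis gives $|x_i-\zeta'|^2\leq CY$ for all $i\in A$. Each $x_i-x_A$ is a fixed linear function of the vectors $x_j-\zeta'$. Thus $|x_i-x_A|^2\leq CY$ and $|N_A|\leq CY$. It follows that $M_A=\Delta_A+N_A\leq CY$, and Lemma \ref{lem:hodge} gives $|x_A-\zeta|^2\leq CY$. Combining the bounds on $x_i-x_A$ and $x_A-\zeta$ completes the induction.
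\end{proof}

\begin{prop}\label{prop:support}
Set $\|x\|=\max_{i}|x_i-x_I|$. If $\eta\in H_I$ and $G_I^{c_I^*+\eta}\neq0$, then
\[
2|\eta|^2-N_I\geq\delta\big(|\eta|^2+\|x\|^2\big).
\]
\end{prop}

\begin{proof}
Let $\lambda\in H_I$ correspond to $\eta$ as in Section \ref{sec:smoothing}, so that $\|\lambda\|^2\leq C|\eta|^2$. Take $t=p_I$ and $\zeta=x_I+\sum_j\lambda_jp_j$. Then
\[
c_i=\big(p_ip_I(x_i-x_I)\big)+\sum_jw_{ij}(\lambda_i-\lambda_j),\qquad M_I=\sum_{i,j}w_{ij}(\lambda_i^2-\lambda_i\lambda_j).
\]
In other words, $c=c_I^*+\eta$ and, by \eqref{eqn:norm}, $M_I=|\eta|^2$. Hence $2|\eta|^2-N_I=|\eta|^2+\Delta_I$. By Lemma \ref{lem:flow}, we have $\Delta_I\geq0$ and $\|x\|^2\leq C(\Delta_I+|\eta|^2)$. The inequality follows.
\end{proof}

\subsubsection{The unrefined limit of the completion}

\begin{theorem}\label{thm:main}
Let $p_1,\dots,p_n\in\mathcal{K}$ be arbitrary.
\begin{enumerate}
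\item The series $\Theta(\tau)$ and $\Theta^{\rf}(\tau,\hbar,\beta)$ converge absolutely and locally uniformly.
\item The function $\Theta^{\rf}$ is entire in $(\hbar,\beta)$ and vanishes to order at least $n-1$ at the origin. In the limit \eqref{eqn:limit}, we have $(y-y^{-1})^{1-n}\Theta^{\rf}\rightarrow\Theta$.
\item Let $h^{\rf}_{p,\mu}$ be any functions such that $(y-y^{-1})h^{\rf}_{p,\mu}\rightarrow h_{p,\mu}$ as $y \rightarrow 1$. Define $\widehat h^{\rf}_{p,\mu}$ by \eqref{eqn:completion}, with $\Theta^{\rf}$ and $h^{\rf}$ in place of $\Theta$ and $h$. Then $(y-y^{-1})\widehat h^{\rf}_{p,\mu}\rightarrow\widehat h_{p,\mu}$ in the limit \eqref{eqn:limit}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\tau,\hbar,\beta)$ range over a compact set, on which all constants may now depend. Extend $|\cdot|^2$ to a complex quadratic form on $H_I\otimes\C$. Up to the normalizing constant of the Gaussian density, which does not depend on the $q_i$, the value $\widetilde G_I(c_I^*+\beta\theta(\sigma))$ equals
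\[
\int_{H_I}G_I^{c_I^*+\eta}\,\exp\big(-2\pi\tau_2|\eta-\beta\theta(\sigma)|^2\big)\,d\eta .
\]
The exponential has absolute value at most $C\exp(-2\pi\tau_2|\eta|^2+C|\eta|)$. The coefficients of $G_I^c$ are uniformly bounded. Moreover, $|\gamma(\sigma)|\leq C\|x\|$, because $\gamma_{ij}=(p_ip_j(x_i-x_j))$. Propositions \ref{prop:average} and \ref{prop:support} therefore give
\begin{align*}
\big|R_I^{\rf}\exp(-\pi\ii\tau N_I)\big|&\leq C\int_{H_I}\exp\Big(-\delta\big(|\eta|^2+\|x\|^2\big)+C|\eta|+C\|x\|\Big)d\eta\\
&\leq C\exp(-\delta\|x\|^2).
\end{align*}
Since $x_I$ is constant on $\mathcal{Q}$, the tuples $(x_i-x_I)_{i \in I}$ form a translate of a discrete subgroup of $V^n$. The last expression is thus summable over $\mathcal{Q}$.

It follows that $\Theta^{\rf}$ converges absolutely and locally uniformly, that it is entire in $(\hbar,\beta)$ and that its Taylor coefficients can be computed term by term. By Theorem \ref{thm:kernel_limit} and Cauchy's estimate, $R_I\exp(-\pi\ii\tau N_I)$ satisfies a bound of the same form. This proves (1). Statement (2) now follows from Theorem \ref{thm:kernel_limit}, since $y-y^{-1}=2\hbar+O(\hbar^3)$.

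For (3), note that the sum in \eqref{eqn:completion} is finite. Write each term of $(y-y^{-1})\widehat h^{\rf}_{p,\mu}$ as
\[
(y-y^{-1})^{1-n}\,\Theta^{\rf}\,\prod_{i=1}^n(y-y^{-1})h^{\rf}_{p_i,\mu_i}
\]
and apply (2).
\end{proof}

\end{document}
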